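\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\renewcommand{\P}{\mathcal P}
\newcommand{\hloc}{H_{\mathrm{loc}}}
\newcommand{\bsn}{{\beta,\sigma,m,N}}
\newcommand{\sod}{\mathrm{SO}(d)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{A Short Proof of Spontaneous Rotational Symmetry Breaking with Arbitrary Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aumann proved that rotational symmetry is spontaneously broken in a class of crystal models with almost arbitrary defects, provided that the surface tension is at least of order $N^2$ in a box of size $N$. We give a short, self-contained proof of this theorem, which moreover needs only a surface tension of order $N$.

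The main tool is a rigidity estimate for bounded matrix fields on a torus, proved by integration by parts. It replaces both the theorem of Friesecke, James and M\"uller and the extension of the deformation into the defects.
\end{abstract}

\section{Introduction}

The forces between the molecules of a solid do not single out any direction. Nevertheless a crystal has axes, and they stay the same over macroscopic distances in spite of thermal motion and defects. So far, this order has been derived from a Gibbs distribution only in simplified models.

In two dimensions, translational symmetry is preserved under very general assumptions, see Richthammer \cite{r}. Breaking of rotational symmetry was established by Merkl and Rolles \cite{mr} in the absence of defects, by Ga\'al \cite{g} for hard disks close to a lattice, and by Heydenreich, Merkl and Rolles \cite{hmr} in the presence of isolated vacancies. For three-dimensional models with dislocations and linearised elasticity, order uniform in the volume was obtained in \cite{bchmr} and \cite{gt}.

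This paper concerns the models of Aumann \cite{a}, which keep the full rotation group and allow dislocations as well as defects of unbounded size. The molecules form a random point set $\P$ in a $d$-dimensional periodic box of size $N$. They span a family $\T$ of tiles which locally resembles a given tessellation, and a matrix field $V$ records how these tiles are rotated and strained. The Hamiltonian
$$ H \,=\, \sum_{\square\in\T}\hloc(\square)+\sigma S-m|\P| $$
consists of an elastic energy, a penalty for the surface $S$ of the defects, and a chemical potential. The main result of \cite{a} says that, for all sufficiently large $m$,
$$ \lim_{\beta\to\infty}\ \limsup_{N\to\infty}\ \sup_{\sigma\ge\sigma_0(N,m)}
E_\bsn\bigg[\inf_{R\in\sod}\frac1{|\T|}\sum_{\square\in\T}\|V-R\|^2_{L^2(\square)}\bigg]=0\,, $$
with a threshold $\sigma_0(N,m)$ of order $N^2+m$. We prove this with a threshold of order $N+m$ (Theorem~\ref{thm:main}).

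We keep the scheme of \cite{hmr} and \cite{a}: the energy controls the distance of $V$ from one rotation, and a lower bound on the partition sum shows that the energy is small. Both halves become much shorter. In \cite{a}, the field $V$ is interpolated into the defects along a Lipschitz collar. Its non-closed part is then removed by $L^p$ Hodge theory, and the theorem of Friesecke, James and M\"uller \cite{fjm} is applied with a covering argument. We set $V=0$ in the defects and use an elementary estimate (Theorem~\ref{thm:rig}). On the probabilistic side, one application of Jensen's inequality replaces the sum over labelled spanning trees and the Gaussian integrals. Our counting argument and our trial configurations are condensed versions of those in \cite[Lemmas 3.4, 3.5 and 3.11]{a}.

Rigidity estimates for fields which are not gradients are due to M\"uller, Scardia and Zeppieri \cite{msz}, Aumann \cite[Theorem~2.1]{a}, Lauteri and Luckhaus \cite{ll}, and Conti and Garroni \cite{cg}. They build on \cite{fjm} and treat domains with boundary. We neither use nor reprove them; the crystal only requires bounded fields on a torus, and this case is much easier. The ideas behind our estimate have known origins. Comparing a gradient with its cofactor matrix goes back to Reshetnyak \cite{re} and is also a first step in \cite{fjm}. Lemma~\ref{lem:divcurl} is a quantitative form of the div-curl lemma of Murat and Tartar \cite{mu,ta}; for a related use of translations see Golse and Perthame \cite{gp}. Cutting off a field by an indicator function and bounding its curl by a perimeter appears in Kitavtsev, Lauteri, Luckhaus and R\"uland \cite{kllr}.

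Section~\ref{sec:rig} contains the rigidity estimate. In Section~\ref{sec:sym} we recall the model, spell out some conventions which are tacit in \cite{a}, and prove the theorem. None of the cited results is used in the proofs.

\section{A Rigidity Estimate on the Torus}\label{sec:rig}

\subsection{Statement of the Estimate}

Let $d\ge2$ and let $\Lambda$ be the quotient of $\R^d$ by a lattice, with Lebesgue measure $\lambda$. Matrices carry the scalar product $\langle A,B\rangle=\sum_{i,l}A_{il}B_{il}$ and the associated norm. We regard the rows of $V:\Lambda\to\R^{d\times d}$ as $1$-forms $V_i=\sum_lV_{il}\,dx_l$. If the distributions $\partial_kV_{il}-\partial_lV_{ik}$ are finite measures, we write
$$ \|dV\| \,:=\, \sum_i\sum_{k<l}\big|\partial_kV_{il}-\partial_lV_{ik}\big|(\Lambda) $$
for the sum of their total variations. In this section, $C$ denotes constants which depend only on $d$ and on the bound $K$ below.

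\begin{thm}\label{thm:rig}
Let $D\subseteq\Lambda$ and $V:\Lambda\to\R^{d\times d}$ be measurable, with $|V|\le K$, with $V=0$ outside $D$, and with $\|dV\|<\infty$. Then there is $R\in\sod$ such that
$$ \|V-R\|^2_{L^2(D)} \,\le\, C\Big(\|\dist(V,\sod)\|^2_{L^2(D)}+\diam(\Lambda)\,\|dV\|\Big)\,. $$
\end{thm}

\begin{rem*}
No regularity or connectedness of $D$ is required. The factor $\diam(\Lambda)$ has the right order. To see this, let $V$ equal two different rotations on two complementary slabs of equal width in $D=\R^d/N\Z^d$. Then the left hand side is of order $N^d$, while $\|dV\|=O(N^{d-1})$.
\end{rem*}

\subsection{Proof of the Estimate}

Let $\overline V$ be the mean of $V$ over the whole torus, and let $\cof V$ be the matrix of cofactors of $V$.

\begin{lem}\label{lem:divcurl}
If $|V|\le K$ and $\|dV\|<\infty$, then
$$ \int_\Lambda\big\langle V-\overline V,\cof V\big\rangle\,d\lambda \,\le\, C\diam(\Lambda)\,\|dV\|\,. $$
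\end{lem}

\begin{proof}
The mollifications of $V$ converge to $V$ in $L^2$, and mollifying increases neither $\sup|V|$ nor $\|dV\|$. Since $\cof$ is Lipschitz on bounded sets, we may assume that $V$ is smooth.

Put $W:=\cof V$, and let $\alpha_i$ be the wedge product of all rows of $V$ except the $i$th. The definition of the cofactors reads $dx_l\wedge\alpha_i=(-1)^{i-1}W_{il}\,dx_1\wedge\dots\wedge dx_d$. Hence
$$ d\alpha_i \,=\, \sum_l dx_l\wedge\partial_l\alpha_i \,=\, (-1)^{i-1}(\dv W_i)\,dx_1\wedge\dots\wedge dx_d\,. $$
By the product rule, $d\alpha_i$ is a sum of $d-1$ wedge products, each made of one factor $dV_j$ and $d-2$ rows of $V$. Therefore
\begin{equation}\label{eq:piola}
\|\dv W_i\|_{L^1(\Lambda)} \,\le\, C\,\|dV\|\,.
\end{equation}

Now consider the correlation function
$$ f(y) \,:=\, \int_\Lambda\big\langle V(x+y),W(x)\big\rangle\,dx\,,\qquad y\in\Lambda\,. $$
We differentiate under the integral, subtract and add $\partial_lV_{ik}$, and integrate the added term by parts:
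$$ \partial_kf(y) \,=\, \sum_{i,l}\int_\Lambda(\partial_kV_{il}-\partial_lV_{ik})(x+y)\,W_{il}(x)\,dx
\,-\,\sum_i\int_\Lambda V_{ik}(x+y)\,\dv W_i(x)\,dx\,. $$
As $V$ and $W$ are bounded, \eqref{eq:piola} gives $|\nabla f|\le C\|dV\|$. So $f(0)$ differs from the mean of $f$ by at most $C\diam(\Lambda)\|dV\|$. This is the claim, because $f(0)=\int\langle V,W\rangle\,d\lambda$ and the mean of $f$ equals $\int\langle\overline V,W\rangle\,d\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
Since $V-\overline V$ has mean zero, Lemma~\ref{lem:divcurl} yields
\begin{align*}
\|V-\overline V\|^2_{L^2(\Lambda)}
&= \int_\Lambda\langle V-\overline V,V-\cof V\rangle\,d\lambda+\int_\Lambda\langle V-\overline V,\cof V\rangle\,d\lambda\\
&\le \tfrac12\|V-\overline V\|^2_{L^2(\Lambda)}+\tfrac12\|V-\cof V\|^2_{L^2(\Lambda)}+C\diam(\Lambda)\|dV\|\,.
\end{align*}
The map $A\mapsto A-\cof A$ is Lipschitz on bounded sets and vanishes on $\sod$ and at $0$. Thus $|V-\cof V|$ is at most $C\dist(V,\sod)$ on $D$ and is zero outside $D$. It follows that
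\begin{equation}\label{eq:mean}
\|V-\overline V\|^2_{L^2(\Lambda)} \,\le\, C\Big(\|\dist(V,\sod)\|^2_{L^2(D)}+\diam(\Lambda)\|dV\|\Big)\,.
\end{equation}
Let $R$ be a rotation closest to $\overline V$. Then, point-wise,
$$ |V-R| \,\le\, |V-\overline V|+\dist(\overline V,\sod) \,\le\, 2|V-\overline V|+\dist(V,\sod)\,. $$
We square this, integrate over $D$ and insert \eqref{eq:mean}.
\end{proof}

\section{Breaking of the Rotational Symmetry}\label{sec:sym}

We first recall the class of models from \cite[Section~3.1]{a}. The theorem is stated in Section~\ref{sec:result} and proved in Section~\ref{sec:proof}. Examples follow in Section~\ref{sec:examples}.

\subsection{The Model}

\subsubsection{The Tessellation}

Let $\M$ be a locally finite tessellation of $\R^d$, $d\ge2$, by closed polytopes. It is periodic under a lattice $L\Z^d$ with cell $B_0=L[0,1)^d$. The tiles are divided periodically into finitely many types $i\in I$. Two tiles of the same type differ by a translation which also matches their neighbours, type by type. We fix a standard tile $\boxtimes^i$ of each type and cut it into simplices spanned by its corners. The other tiles of that type are cut in the same way.

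Two vertices of $\M$ have the same type $j\in J$ if the tiles around them agree up to a translation, type by type. Then corresponding corners of tiles of equal type have equal type. A tile of type $i$ has a fixed number $e_{ij}$ of corners of type $j$, and a vertex of type $j$ lies in a fixed number $f_{ij}$ of tiles of type $i$. We take $I$ and $J$ disjoint. For $a\in I\cup J$, let $u_a\ge1$ be the number of tiles or vertices of type $a$ per cell.

Fix $\varepsilon>0$. The set $\mathcal N_\varepsilon(\boxtimes^i)$ consists of the tiles which arise from $\boxtimes^i$ by moving each corner by at most $\varepsilon$ and whose volume is at least $\lambda(\boxtimes^i)$. Their images under rigid motions are the \emph{perturbed tiles} of type $i$. For such a tile $\square$, let $v_\square:\square\to\boxtimes^i$ be the bijection which returns each corner to its place and is affine on each simplex.

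\subsubsection{The Crystal and its Deformation}

Let $\Lambda_N:=\R^d/NL\Z^d$, where $N\in\N$ is always assumed to be large. Under the probability measure $\mu$, let $\P$ be a Poisson point process of unit intensity on $\Lambda_N$. Fix $\rho>0$ and $c_0>0$. The \emph{crystal} $\T$ is a largest family of perturbed tiles with corners in $\P$ having the following properties, where ties are broken by a fixed rule.
\begin{enumerate}
\item[(i)] It is locally $\M$-like: it is covered by overlapping patches which the maps $v_\square$, followed by translations, carry homeomorphically onto patches of $\M$.
\item[(ii)] The union $D$ of its tiles is connected.
\item[(iii)] Disjoint tiles are more than $3\rho$ apart. Also, if a face of one tile is not contained in another tile, then some point of the face is more than $3\rho$ away from that tile.
\end{enumerate}
We write $\T^i$ for the set of tiles of type $i$ in $\T$. The set $\partial\P$ of \emph{surface points} consists of those points of $\P$ which lie on $\partial D$ or are not a corner of any tile of $\T$. The admitted configurations form the event $\Omega:=\{|\T|\ge c_0N^d\}$.

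The local deformation is $V:=\nabla v_\square$ on each $\square\in\T$. We set $V:=0$ outside $D$.

\subsubsection{The Hamiltonian}

The local Hamiltonians are continuous functions $\hloc^i:\mathcal N_\varepsilon(\boxtimes^i)\to\R$ such that
\begin{equation}\label{eq:hloc}
\hloc^i(\square)-\hloc^i(\boxtimes^i) \,\ge\, c_1\|\dist(\nabla v_\square,\sod)\|^2_{L^2(\square)}+c_2\big(\lambda(\square)-\lambda(\boxtimes^i)\big)
\end{equation}
for some $c_1>0$ and $c_2\in\R$. To evaluate $\hloc^i$ on an arbitrary perturbed tile, one moves it into $\mathcal N_\varepsilon(\boxtimes^i)$ by a rigid motion chosen by a fixed rule. This preserves \eqref{eq:hloc}. The surface of the defects is measured by a function $S:\Omega\to\R$ such that, for some $c_3>0$,
\begin{equation}\label{eq:S}
S\ge c_3|\partial\P|\,,\qquad\text{and}\qquad S=0\quad\text{if }\partial\P=\emptyset\,.
\end{equation}
For $\beta,\sigma>0$ and $m\in\R$, we put
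$$ H \,:=\, \sum_{i\in I}\sum_{\square\in\T^i}\hloc^i(\square)+\sigma S-m|\P|\,,\qquad
Z_\bsn \,:=\, \int_\Omega e^{-\beta H}\,d\mu\,. $$
Finally, $E_\bsn$ is the expectation for the probability measure $Z_\bsn^{-1}e^{-\beta H}d\mu$ on $\Omega$.

\subsubsection{Conventions}

In \cite{a}, parts of this construction are described only in words, and the necessary smallness of the parameters is left tacit. We therefore state how we read it. Each of the following points is also relied upon in \cite{a}, at the places indicated. Nothing else about the construction of $\T$ enters our proof.

\begin{enumerate}
\item[(M1)] \emph{The tiles do not degenerate.} The simplices of the tiles of $\M$ form a triangulation of $\R^d$. A perturbed tile is the union of its perturbed simplices,\footnote{In \cite{a} it is written as the convex hull of its corners. This is the same set whenever the bijection $v_\square$ used there exists.} and $\varepsilon$ is so small that none of them can collapse. In particular $|V|\le K$ for a constant $K$. See \cite[Section~3.1.3 and proof of Lemma~3.3]{a}.

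\item[(M2)] \emph{Away from the surface, the crystal is a copy of $\M$.} The tiles of $\T$ have disjoint interiors. For $x\in\P\setminus\partial\P$, the tiles around $x$ form a patch as in (i), and its image consists of all tiles around a vertex of $\M$, with the same types. See \cite[proofs of Lemmas~3.3--3.5]{a}.

\item[(M3)] \emph{An almost perfect crystal is recognised and admitted.} We have $c_0<\sum_{i\in I}u_i$, and there is $r_0>0$ with the following property. Let $N'\in\N$ satisfy $1\le N/N'\le1+r_0$, so that $\frac N{N'}\M$ tessellates $\Lambda_N$. Let $\P$ arise by moving each vertex of this tessellation by at most $r_0$, with no tile falling below its standard volume. Then $\T$ consists of the moved tiles, labelled as in $\M$ up to a symmetry of $\M$. Moreover, the rule extending $\hloc^i$ keeps it continuous at the rigid copies of $\boxtimes^i$; this is automatic if $\hloc^i$ is invariant under rigid motions. See \cite[beginning of Section~3.3.2 and proof of Lemma~3.11]{a}.
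\end{enumerate}
A condition like (M3) cannot be omitted: for instance, $\Omega$ is empty if $c_0$ is too large.

\subsection{The Main Result}\label{sec:result}

\begin{thm}\label{thm:main}
There are $m_0\in\R$, $c_4,c_5>0$ and $c_6\in\R$, depending only on the model, such that the following holds with $\sigma_0(N,m):=c_4N+c_5m+c_6$. For every $m\ge m_0$,
$$ \lim_{\beta\to\infty}\ \limsup_{N\to\infty}\ \sup_{\sigma\ge\sigma_0(N,m)}
E_\bsn\bigg[\inf_{R\in\sod}\frac1{|\T|}\sum_{\square\in\T}\|V-R\|^2_{L^2(\square)}\bigg]=0\,. $$
\end{thm}

Theorem~3.1 of \cite{a} is the same statement with $c_4N^2$ in place of $c_4N$. It follows at once, since its supremum runs over a smaller set. Our threshold still grows with $N$, so that, as in \cite{a}, nothing is claimed about infinite volume at fixed $\sigma$.

\subsection{Proof of the Main Result}\label{sec:proof}

We first bound the effect of the defects in terms of
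$$ s \,:=\, |\partial\P|\,. $$
Together with Theorem~\ref{thm:rig}, this gives a lower bound for the Hamiltonian. Then we estimate the partition sum, and Jensen's inequality finishes the proof.

From now on, $C$, $c>0$ and the constants in $O(\cdot)$ depend only on the model. We abbreviate
$$ q:=\sum_{j\in J}u_j\,,\qquad h:=\sum_{i\in I}u_i\,\hloc^i(\boxtimes^i)\,,\qquad H_0:=N^d(h-mq)\,. $$
These are the number of points per cell, the elastic energy per cell, and the total energy of the perfect crystal.

\subsubsection{The Effect of the Defects}

The tiles of $\T$ have disjoint interiors, bounded diameters and volumes bounded from below. So each point is a corner of at most $C$ of them, and
\begin{equation}\label{eq:bad}
\text{at most $Cs$ tiles of $\T$ have a corner in $\partial\P$.}
\end{equation}

\begin{lem}\label{lem:curl}
We have $\|dV\|\le Cs$.
\end{lem}

\begin{proof}
On each simplex $\triangle$ of the crystal, $V$ equals a constant $V_\triangle$. For a facet $F$ of $\triangle$, let $\nu$ be the outer unit normal and $\lambda_F$ the surface measure. By the divergence theorem,
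$$ \partial_kV_{il}-\partial_lV_{ik} \,=\, \sum_\triangle\sum_{F}\,(V_\triangle\tau)_i\,\lambda_F\,,\qquad \tau:=\nu_le_k-\nu_ke_l\,, $$
where $e_1,\dots,e_d$ is the standard basis. The vector $\tau$ is tangent to $F$.

Suppose that $F$ has a vertex outside $\partial\P$. By (M1) and (M2), $F$ is then a facet of exactly one further simplex $\triangle'$, lying on its other side. Moreover, $V_\triangle$ and $V_{\triangle'}$ are the gradients of two affine maps which agree on $F$. Hence $V_\triangle\tau=V_{\triangle'}\tau$, and the two terms belonging to $F$ cancel because $\nu$ changes sign. By \eqref{eq:bad}, at most $Cs$ terms remain, and each has bounded total variation.
\end{proof}

Next we show that one number describes the composition of the crystal. Let
$$ t \,:=\, \frac1{\lambda(B_0)}\sum_{i\in I}|\T^i|\,\lambda(\boxtimes^i) $$
be the number of cells which its tiles would fill without strain. As no tile is smaller than its standard tile,
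\begin{equation}\label{eq:vol}
t\,\lambda(B_0) \,\le\, \lambda(D) \,\le\, N^d\lambda(B_0)\,.
\end{equation}

\begin{lem}\label{lem:count}
We have $|\T^i|=tu_i+O(s)$ for all $i\in I$, and $|\P|=tq+O(s)$.
\end{lem}

\begin{proof}
By (M2), each $x\in\P\setminus\partial\P$ has a vertex type, namely that of $v_\square(x)$ for any tile $\square$ at $x$. Let $n_j$ be the number of these points of type $j\in J$, and let $n_i:=|\T^i|$ for $i\in I$.

We count the pairs $(\square,x)$ in which $\square\in\T^i$ and $x\notin\partial\P$ is a corner of $\square$ of type $j$. Each such $x$ occurs in $f_{ij}$ pairs. Each $\square\in\T^i$ occurs in at most $e_{ij}$ pairs, with equality unless it has a corner in $\partial\P$. Thus $f_{ij}n_j=e_{ij}n_i+O(s)$ by \eqref{eq:bad}. The same count per cell of $\M$ gives $f_{ij}u_j=e_{ij}u_i$. Consequently
$$ \frac{n_j}{u_j}=\frac{n_i}{u_i}+O(s)\qquad\text{whenever }e_{ij}>0\,. $$
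The pairs with $e_{ij}>0$ form a connected graph on the finite set $I\cup J$, since any two tiles of $\M$ are joined by a chain of tiles in which consecutive ones share a corner. So all quotients $n_a/u_a$ agree up to $O(s)$. Because $\sum_iu_i\lambda(\boxtimes^i)=\lambda(B_0)$, the number $t$ is a convex combination of the quotients $n_i/u_i$. Hence $n_a=tu_a+O(s)$ for all $a\in I\cup J$. Finally, $|\P|=s+\sum_{j\in J}n_j$.
\end{proof}

\subsubsection{A Lower Bound for the Hamiltonian}

Let $c_2^-:=\max\{-c_2,0\}$ and $m_0:=\big(h+c_2^-\lambda(B_0)\big)/q$.

\begin{lem}\label{lem:H}
There are $c_4,c_5>0$ and $c_6\in\R$ such that, for all $m\ge m_0$ and $\sigma\ge c_4N+c_5m+c_6$,
$$ H-H_0 \,\ge\, c\inf_{R\in\sod}\|V-R\|^2_{L^2(D)}\qquad\text{on }\Omega\,. $$
\end{lem}

\begin{proof}
Write $\mathcal E:=\|\dist(V,\sod)\|^2_{L^2(D)}$. Summing \eqref{eq:hloc} over the tiles and using \eqref{eq:S}, we obtain
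$$ H \,\ge\, c_1\mathcal E+c_2\big(\lambda(D)-t\lambda(B_0)\big)+\sum_{i\in I}|\T^i|\,\hloc^i(\boxtimes^i)-m|\P|+c_3\sigma s\,. $$
By \eqref{eq:vol}, the second term is at least $-c_2^-\lambda(B_0)(N^d-t)$. By Lemma~\ref{lem:count}, the third and fourth terms add up to at least $t(h-mq)-C_1(1+|m|)s$, where $C_1>0$ depends only on the model. Subtracting $H_0$ gives
$$ H-H_0 \,\ge\, c_1\mathcal E+(N^d-t)\,q\,(m-m_0)+\big(c_3\sigma-C_1(1+|m|)\big)s\,. $$
For $m\ge m_0$, the middle term is non-negative by \eqref{eq:vol}, and $|m|\le m+2|m_0|$. We choose $c_4,c_5,c_6$ such that
$$ c_4N+c_5m+c_6 \,=\, \frac{N+C_1(1+m+2|m_0|)}{c_3}\,. $$
Then $H-H_0\ge c_1\mathcal E+Ns$. On the other hand, Theorem~\ref{thm:rig}, Lemma~\ref{lem:curl} and $\diam(\Lambda_N)\le CN$ show that $\inf_R\|V-R\|^2_{L^2(D)}\le C(\mathcal E+Ns)$.
\end{proof}

\subsubsection{A Lower Bound for the Partition Sum}

\begin{lem}\label{lem:Z}
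For all $\gamma>0$ and $m\in\R$ there are $C_2(\gamma,m)$ and $N_0(\gamma,m)$ such that, for all $N\ge N_0(\gamma,m)$ and $\beta,\sigma>0$,
$$ Z_\bsn \,\ge\, e^{-\beta H_0}\,e^{-(\beta\gamma+C_2(\gamma,m))N^d}\,. $$
\end{lem}

\begin{proof}
Let $r\in(0,r_0/2)$ and $N':=\lfloor N/(1+r)\rfloor$. For large $N$ we have $1+r\le N/N'\le1+2r$. So the tiles of $\frac N{N'}\M$ have at least $(1+r)^d$ times their standard volume. Choose $\delta\in(0,r)$, independent of $N$, so small that they keep at least their standard volume when the corners move by at most $\delta$, and that the $\delta$-balls around the $qN'^d$ vertices are disjoint.

Let $A$ be the event that $\P$ has exactly one point in each of these balls and no other point. If $b$ denotes the volume of a $\delta$-ball, then
$$ \mu(A) \,=\, e^{-\lambda(\Lambda_N)}\,b^{\,qN'^d} \,\ge\, e^{-C_2N^d} $$
with a constant $C_2$ depending only on $r$ and the model.

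On $A$, the crystal consists of the moved tiles by (M3). Thus $\partial\P=\emptyset$, $S=0$ and $|\T^i|=u_iN'^d$. Since $c_0<\sum_iu_i$, we have $A\subseteq\Omega$ if $r$ is small. The corners of each $\square\in\T^i$ are within $O(r)$ of those of a rigid copy of $\boxtimes^i$. By continuity, $\hloc^i(\square)\le\hloc^i(\boxtimes^i)+\eta(r)$, where $0\le\eta(r)\to0$ as $r\to0$. Using $0\le N^d-N'^d\le2drN^d$, we find on $A$
$$ H-H_0 \,\le\, (N'^d-N^d)(h-mq)+C\eta(r)N^d \,\le\, \big(2dr\,|h-mq|+C\eta(r)\big)N^d\,. $$
We fix $r=r(\gamma,m)$ so small that the right hand side is at most $\gamma N^d$. Restricting the integral which defines $Z_\bsn$ to $A$ proves the lemma.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the constants from Lemma~\ref{lem:H}. Let $m\ge m_0$, $\gamma>0$, $N\ge N_0(\gamma,m)$ and $\sigma\ge\sigma_0(N,m)$. Then $H\ge H_0$ on $\Omega$, so $Z_\bsn$ is finite, and it is positive by Lemma~\ref{lem:Z}. Jensen's inequality and $\mu(\Omega)\le1$ give
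$$ \exp\big(\beta E_\bsn[H-H_0]\big) \,\le\, E_\bsn\big[e^{\beta(H-H_0)}\big]
\,=\, \frac{\mu(\Omega)\,e^{-\beta H_0}}{Z_\bsn} \,\le\, e^{(\beta\gamma+C_2(\gamma,m))N^d}\,. $$
With Lemma~\ref{lem:H} and $|\T|\ge c_0N^d$, we conclude
$$ E_\bsn\bigg[\inf_{R\in\sod}\frac1{|\T|}\sum_{\square\in\T}\|V-R\|^2_{L^2(\square)}\bigg]
\,\le\, \frac{E_\bsn[H-H_0]}{c\,c_0N^d}
\,\le\, \frac1{c\,c_0}\Big(\gamma+\frac{C_2(\gamma,m)}\beta\Big)\,. $$
The last bound depends neither on $N$ nor on $\sigma$. We let first $\beta\to\infty$ and then $\gamma\to0$.
\end{proof}

\subsection{Concrete Models}\label{sec:examples}

We check the conventions for the two tessellations of \cite[Section~3.4]{a}, with $\varepsilon$ and $\rho$ small and $c_0<\sum_iu_i$. In the triangular lattice, the upward and downward triangles count as two types. In the cubic lattice, we cut each cube by ordering the coordinates; these simplices match across faces. Then (M1) holds, and (M2) expresses the meaning of (i).

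For (M3), note that in both lattices a set of vertices congruent to the corner set of a tile is itself the corner set of a tile. Up to periodicity, there are only finitely many vertex sets whose diameter is below a given bound. So, for small $\varepsilon$ and $r_0$, only the corner sets of the moved tiles can span perturbed tiles, and each spans at most one tile of $\T$. The family of all moved tiles satisfies (i)--(iii), so every largest family uses all these corner sets. By (i), the labelling of one tile determines that of its neighbours. Hence the labelling is the natural one up to a symmetry of the lattice.

Theorem~\ref{thm:main} therefore applies to both lattices with $S=|\partial\P|$ and any continuous local Hamiltonian which is invariant under rigid motions and satisfies \eqref{eq:hloc}. The simplest choice is $\hloc^i(\square)=\|\dist(\nabla v_\square,\sod)\|^2_{L^2(\square)}$. Examples built from pair potentials are given in \cite[Section~3.4]{a}.

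\begin{thebibliography}{99}

\bibitem{a} S.~Aumann, Spontaneous breaking of rotational symmetry with arbitrary defects and a rigidity estimate, \emph{J. Stat. Phys.} 160 (2015), 168--208. Numbers refer to arXiv:1408.5375.

\bibitem{bchmr} R.~Bauerschmidt, D.~Conache, M.~Heydenreich, F.~Merkl and S.~W.~W.~Rolles, Dislocation lines in three-dimensional solids at low temperature, arXiv:1811.12812.

\bibitem{cg} S.~Conti and A.~Garroni, Sharp rigidity estimates for incompatible fields as consequence of the Bourgain Brezis div-curl result, arXiv:2009.08384.

\bibitem{fjm} G.~Friesecke, R.~D.~James and S.~M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{g} A.~T.~Ga\'al, Long-range order in a hard disk model in statistical mechanics, \emph{Electron. Commun. Probab.} 19 (2014), no.~9.

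\bibitem{gt} A.~Giuliani and F.~Theil, Long range order in atomistic models for solids, \emph{J. Eur. Math. Soc.} 24 (2022), 3505--3555.

\bibitem{gp} F.~Golse and B.~Perthame, Optimal regularizing effect for scalar conservation laws, \emph{Rev. Mat. Iberoam.} 29 (2013), 1477--1504.

\bibitem{hmr} M.~Heydenreich, F.~Merkl and S.~W.~W.~Rolles, Spontaneous breaking of rotational symmetry in the presence of defects, \emph{Electron. J. Probab.} 19 (2014), no.~111.

\bibitem{kllr} G.~Kitavtsev, G.~Lauteri, S.~Luckhaus and A.~R\"uland, A compactness and structure result for a discrete multi-well problem with $SO(n)$ symmetry in arbitrary dimension, arXiv:1711.08271.

\bibitem{ll} G.~Lauteri and S.~Luckhaus, Geometric rigidity estimates for incompatible fields in dimension $\ge3$, arXiv:1703.03288.

\bibitem{mr} F.~Merkl and S.~W.~W.~Rolles, Spontaneous breaking of continuous rotational symmetry in two dimensions, \emph{Electron. J. Probab.} 14 (2009), 1705--1726.

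\bibitem{msz} S.~M\"uller, L.~Scardia and C.~I.~Zeppieri, Geometric rigidity for incompatible fields and an application to strain-gradient plasticity, \emph{Indiana Univ. Math. J.} 63 (2014), 1365--1396.

\bibitem{mu} F.~Murat, Compacit\'e par compensation, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 5 (1978), 489--507.

\bibitem{re} Yu.~G.~Reshetnyak, Liouville's theorem on conformal mappings for minimal regularity assumptions, \emph{Siberian Math. J.} 8 (1967), 631--634.

\bibitem{r} T.~Richthammer, Translation-invariance of two-dimensional Gibbsian point processes, \emph{Comm. Math. Phys.} 274 (2007), 81--122.

\bibitem{ta} L.~Tartar, Compensated compactness and applications to partial differential equations, in: \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol.~IV}, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
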